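\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\eps{\varepsilon}

\title[King's rank-one theorems in dimension $n$]{King's rank-one theorems in dimension $n$:\\ The sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of King's Weak Closure Theorem, and of his theorem on the rigidity of factors, survives for rank-one actions of $\ZZ^a\times\RR^b$, $a+b=n$. Every commuting automorphism appears with weight at least $2^{1-n}$ in a weak limit of the action, and every proper factor is partially rigid with constant $2^{1-n}$. Moreover, partial mixing with a constant larger than $1-2^{1-n}$ forces minimal self-joinings of order two. For each of these groups with $n\ge2$, a single example shows that none of the three constants can be improved.
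\end{abstract}

\maketitle

\section{Introduction}

A rank-one transformation is described, with any prescribed accuracy, by a single Rokhlin tower, and this leaves little room for symmetries. King~\cite{King} proved that every automorphism commuting with such a transformation is a weak limit of its powers (the Weak Closure Theorem), and that its proper factors are rigid. King and Thouvenot~\cite{KT} showed that it has minimal self-joinings as soon as it is partially mixing. Janvresse, de la Rue and Ryzhikov~\cite{JRR} carried King's two theorems over to rank-one flows, building on the joining proof of~\cite{R92}.

All three statements break down in dimension two. Downarowicz and Kwiatkowski~\cite{DK} disproved the Weak Closure Theorem for $\ZZ^2$, and Downarowicz and Serafin~\cite{DS} gave a counterexample which is partially mixing and has a non-rigid factor. Something remains, however. By a theorem of Pavlova (see \cite[Theorem~8.3]{JRR}), each ergodic self-joining of a rank-one $\ZZ^n$-action appears with weight at least $2^{-n}$ in a weak limit of off-diagonal joinings. From this, Janvresse, de la Rue and Ryzhikov derived a partial Weak Closure Theorem and the partial rigidity of factors, both with the constant $2^{-n}$ \cite[Corollaries~8.4 and~8.5]{JRR}. We know of no later improvement of these bounds.

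We show that the optimal constant is $2^{1-n}$. It is valid for the Weak Closure Theorem (Theorem~\ref{thm:WC}) and for the rigidity of factors (Theorem~\ref{thm:factors}), for all groups $\ZZ^a\times\RR^b$ with $a+b=n$. King's theorems and their flow versions are thus the case $n=1$ of one statement. The King--Thouvenot theorem extends in the same way: partial mixing with a constant larger than $1-2^{1-n}$ implies minimal self-joinings of order two (Theorem~\ref{thm:MSJ}). Pavlova's theorem gives this conclusion only above $1-2^{-n}$. In the other direction, for each of these groups with $n\ge2$, we construct a rank-one action which is partially mixing with constant $1-2^{1-n}$ and commutes with an involution lying outside the action (Theorem~\ref{thm:example}). Hence the three theorems are sharp (Corollary~\ref{cor:sharp}).

Two ideas are taken from the joining proof in~\cite{R92,JRR}. One is the approximation of a joining along columns. The other is the remark that if an element of the action is close to $S$ on a set $Y$, then it is also close to $S$ on $SY$. The new ingredient in the lower bounds is an inequality about random boxes (Lemma~\ref{lemma:boxes}), which allows $Y$ to be chosen so that $Y\cup SY$ has asymptotic measure at least $2^{1-n}$. The example uses random parameters, in the tradition of Ornstein~\cite{Orn}. For $\ZZ^2$, the qualitative phenomenon it displays is the one discovered in~\cite{DS}.

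Two related constants are not determined here. First, a rank-one $\ZZ^n$-action commuting with an automorphism outside the action is partially rigid, with constant $4^{-n}$ by \cite[Corollary~8.4]{JRR}. We raise this to $\max(4^{1-n},3^{-n})$ (Corollary~\ref{cor:rigid}), whereas the example gives the upper bound $2^{1-n}$. Second, we do not claim that $2^{1-n}$ may replace $2^{-n}$ in Pavlova's theorem for an arbitrary ergodic self-joining. What we prove in that generality is Theorem~\ref{thm:approx}.

\section{Preliminaries and notations}

\subsection*{Actions}
Throughout, $G=\ZZ^a\times\RR^b\subset\RR^n$, with $n=a+b\ge1$. The coordinates of a vector $v$ are written $v_i$, or $v(i)$ if it already carries an index, and $|v|:=\max_i|v_i|$. Products and quotients of vectors are taken coordinatewise.

An action $T=(T_g)_{g\in G}$ is a measurable, measure-preserving action on a non-atomic standard probability space $(X,\A,\mu)$. For such an action, $g\mapsto \phi\circ T_g$ is continuous in $L^1(\mu)$ for each integrable $\phi$.

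\subsection*{Weak convergence of measures}
We may take $X=\{0,1\}^{\mathbb N}$, with a compatible metric $\dist$. The measures on $X^m$ whose $m$ marginals are all at most $\mu$ form a compact metrizable set for weak convergence. On this set, weak convergence is the same as convergence on all products of measurable sets. Inequalities between measures pass to the limit.

\subsection*{Self-joinings}
A \emph{self-joining of order $m$} is a measure on $X^m$, invariant under the diagonal action, whose marginals all equal $\mu$. The order is $2$ unless stated otherwise. If the automorphism $S$ commutes with $T$, we write $\Delta_S$ for the law of $(x,Sx)$ under $\mu$. (This is the transpose of the convention of~\cite{JRR}.) The joinings $\Delta^g:=\Delta_{T_g}$, including $\Delta:=\Delta^0$, are called \emph{off-diagonal}. The action has \emph{minimal self-joinings of order two} if each of its ergodic self-joinings is off-diagonal or equal to $\mu\otimes\mu$.

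\begin{lemma}\label{lemma:basic}
Let $T$ be ergodic and let $\lambda$ be a self-joining.
\begin{enumerate}
\item[(a)] If $\R\subset X\times X$ is invariant modulo $\lambda$, then both marginals of $\lambda|_\R$ equal $\lambda(\R)\mu$. In particular, if $\lambda$ gives mass $c$ to the graph of an automorphism $S$ commuting with $T$, then $\lambda\ge c\Delta_S$.
\item[(b)] If $\Delta^{g_j}\to\lambda\ge c\nu$, where $c>0$ and $\nu$ is a self-joining which is not off-diagonal, then $|g_j|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the marginals are invariant and at most $\mu$, hence proportional to $\mu$. In (b), if a subsequence of $(g_j)$ converges to $g$, then $\lambda=\Delta^g$ is ergodic, and $\nu\ll\Delta^g$ forces $\nu=\Delta^g$.
\end{proof}

\subsection*{Partial rigidity and partial mixing}
Let $\W$ be the compact set of limit points of $\Delta^g$ as $|g|\to\infty$. The \emph{rigidity constant} $\rho(T)$ is the largest $c$ such that $\lambda\ge c\Delta$ for some $\lambda\in\W$. The action is \emph{$\alpha$-partially mixing} if $\lambda\ge\alpha\,\mu\otimes\mu$ for all $\lambda\in\W$. When $\alpha>0$, each $T_g$ with $g\neq0$ is then a partially mixing transformation, and is therefore weakly mixing.

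\section{Rank-one actions}

\begin{definition}\label{def:rank}
The action $T$ has rank one if there are measurable sets $E_j$ and vectors $s_j\in(0,\infty)^n$, $h_j\in\{1,2,\dots\}^n$ with the following properties.
\begin{itemize}
\item We have $s_j(i)=1$ for $i\le a$, $s_j(i)\to0$ for $i>a$, and $s_j(i)h_j(i)\to\infty$ for all $i$.
\item For each $j$, the levels
\[L_j^r:=T_{rs_j}E_j,\qquad r\in R_j:=\prod_i\{0,\dots,h_j(i)-1\},\]
are disjoint.
\item For each $A\in\A$ there are unions $A_j$ of levels $L_j^r$ with $\mu(A\vartriangle A_j)\to0$.
\end{itemize}
\end{definition}

For $G=\RR$ this is \cite[Definition~3.1]{JRR} without the divisibility condition on the $s_j$. For $G=\ZZ^n$ it is \cite[Definition~8.1]{JRR}, with the usual requirement that all sides tend to infinity made explicit. A rank-one action is ergodic, since an invariant set occupies the same proportion of all the levels of a tower. Until Section~\ref{sec:example}, $T$ has rank one and its towers are fixed.

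\subsection*{Columns and displacement laws}
Let $Q:=[0,1]^n$ and $V:=(-1,1)^n$. A \emph{box} is a product of intervals. For a box $B\subset Q$, let $Y_j(B)$ be the union of the levels $L_j^r$ with $r/h_j\in B$, so that $\mu(Y_j(B))\to\vol B$. For $v\in V$ put
\[
B_v:=Q\cap(Q-v),\qquad f(v):=\vol B_v=\prod_i(1-|v_i|).
\]
For $k\in\ZZ^n$ with $k/h_j\in V$, we consider as in~\cite{JRR} the \emph{column}
\[
C_j^k:=\bigsqcup_{r\in R_j\cap(R_j-k)}L_j^r\times L_j^{r+k}.
\]
It consists of $f(k/h_j)\,\#R_j$ products of levels, to which any self-joining $\nu$ gives equal masses. We record the masses of the columns in the measure
\[
\pi_j:=\sum_k\nu(C_j^k)\,\delta_{k/h_j}
\]
on $V$. Its total mass tends to $1$. If $|k/h_j|>1-\eps$, the indices $r$ occurring in $C_j^k$ are such that $r/h_j$ is within $\eps$ of the boundary of $Q$. Hence $\limsup_j\pi_j\{|w|>1-\eps\}\le2n\eps$, and $(\pi_j)$ is tight. Its limit points are probability measures on $V$, which we call the \emph{displacement laws} of $\nu$.

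With a probability $\pi$ on $V$ we associate a random pair $(w,u)$: the law of $w$ is $\pi$ and, given $w$, the point $u$ is uniform in $B_w$.

\begin{lemma}\label{lemma:law}
If $\pi_j\to\pi$ along a subsequence, then along it, for all boxes $B,B'\subset Q$,
\[
\nu\bigl(Y_j(B)\times Y_j(B')\bigr)\longrightarrow\PP(u\in B,\ u+w\in B').
\]
In particular $u$ and $u+w$ are both uniform in $Q$.
\end{lemma}

\begin{proof}
For $w=k/h_j$, the proportion of the products of levels in $C_j^k$ which lie in $Y_j(B)\times Y_j(B')$ is
\[\vol(B\cap(B'-w))/f(w)+o(1),\]
uniformly on compact subsets of $V$. The main term is a bounded continuous function of $w$, and it equals $\PP(u\in B,\,u+w\in B'\mid w)$. Integrate against $\pi_j$ and use tightness. For the last assertion take $B'=Q$, then $B=Q$.
\end{proof}

\begin{lemma}[Two-Box Lemma]\label{lemma:boxes}
Let $\pi$ be a probability on $V$ for which $u$ and $u+w$ are uniform in $Q$. There is $v\in\supp\pi$ with $|v|\le1/2$ and
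\[
\PP(u\in B_v\ \text{ or }\ u+w\in B_v)\ge2^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $K:=(-1/2,1/2]^n$. Computing the density of $u$, we get
\[\int\mathbf 1_{B_w}(z)f(w)^{-1}\,d\pi(w)=1\]
for almost every $z\in Q$. Let $z$ tend to the centre of $Q$ through such points, with all $z_i<1/2$. The condition $z\in B_w$ reads $-z_i\le w_i\le1-z_i$ for all $i$. So $\mathbf 1_{B_w}(z)\to\mathbf 1_K(w)$, and the integrands are eventually bounded by $4^n$. Therefore
\begin{equation}\label{eq:central}
\int_K\frac{d\pi}{f}=1 .
\end{equation}
Each one-dimensional marginal of $\pi$ satisfies the hypothesis of the lemma in dimension one. Applying \eqref{eq:central} to it gives
\begin{equation}\label{eq:half}
\pi\{w:\ w_i\notin(-1/2,1/2]\}\le1/2\qquad(1\le i\le n).
\end{equation}

By \eqref{eq:central}, the compact set $\overline K\cap\supp\pi$ is not empty. Let $v$ minimize $\sum_i|v_i|$ on it, and let $p$ be the probability to be estimated.

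If $n=1$, then $|w|\ge|v|$ almost surely. The set $Q\setminus B_v$ is a half-open interval of length $|v|$, so it cannot contain both $u$ and $u+w$. Thus $p=1$.

Let $n\ge2$. Write $|v_i|=(1-t_i)/2$ with $0\le t_i\le1$, so that the sides of $B_v$ are $\ell_i=(1+t_i)/2$. Let $\sigma_r$ be the $r$-th elementary symmetric function of the $t_i$, and let $\sigma:=\sigma_1$. Then
\[2^nf(v)=1+\sum_{r\ge1}\sigma_r.\]
If $\sigma\ge1$ we already have $p\ge f(v)\ge2^{1-n}$, so we assume $\sigma<1$. By inclusion--exclusion,
\[
p=2f(v)-\int\Phi\,d\pi,\qquad \Phi(w):=\prod_i\frac{(\ell_i-|w_i|)^+}{1-|w_i|}.
\]

For $w\in K\cap\supp\pi$, write $|w_i|=(1-t'_i)/2$. We have $\sum_i t'_i\le\sigma$ by the choice of $v$. The inequality of arithmetic and geometric means gives
\[2^nf(w)\Phi(w)=\prod_i(t_i+t_i')\le(2\sigma/n)^n.\]
By \eqref{eq:central},
\[
2^n\int_K\Phi\,d\pi\le(2\sigma/n)^n .
\]
The $i$-th factor of $\Phi$ is a non-increasing function of $|w_i|$, equal to $\ell_i$ at $0$ and to $t_i$ at $1/2$. Hence $\Phi(w)\le t_i\prod_{l\ne i}\ell_l$ when $|w_i|\ge1/2$. By \eqref{eq:half},
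\[
2^n\int_{V\setminus K}\Phi\,d\pi\le\sum_it_i\prod_{l\neq i}(1+t_l)=\sum_{r\ge1}r\sigma_r .
\]
Altogether,
\[
2^np-2\ \ge\ \sigma-\sum_{r\ge3}(r-2)\sigma_r-(2\sigma/n)^n .
\]
For $n=2$ the right-hand side is $\sigma-\sigma^2\ge0$. For $n\ge3$ it is at least $\sigma/3$, because $\sigma_r\le\sigma^r/r!\le\sigma/r!$, $\ \sum_{r\ge3}(r-2)/r!=3-\mathrm e<1/3$, and $(2\sigma/n)^n\le8\sigma/27$.
\end{proof}

\section{Approximation theorem}

The next lemma is a variant of \cite[Lemma~4.1]{JRR}. We need to prescribe the position of the column, so we give a proof.

\begin{lemma}\label{lemma:approx}
Let $\nu$ be an ergodic self-joining. There are sets $K_j\subset\ZZ^n$, with $\sum_{k\in K_j}\nu(C_j^k)\to1$, which have the following property. If $k_j\in K_j$ and $k_j/h_j\to v\in V$ along a subsequence, then along it the image of $\mu|_{Y_j(B_v)}$ under $x\mapsto(x,T_{k_js_j}x)$ converges to $f(v)\nu$.

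If $\pi_j\to\pi$ along a subsequence, such $k_j$ exist along it for every $v\in\supp\pi$.
\end{lemma}

\begin{proof}
We only consider indices $k$ with $\nu(C_j^k)>0$. Let $Y_j^k$ be the first projection of $C_j^k$, and let $f_j^k:=f(k/h_j)$. Fix $A,A'\in\A$ and set
\[
e_j(k):=\bigl|\mu(Y_j^k\cap A\cap T_{ks_j}^{-1}A')-f_j^k\,\nu(A\times A')\bigr| .
\]
We claim that
\begin{equation}\label{eq:mean}
\sum_k\nu(C_j^k)\,e_j(k)\longrightarrow0 .
\end{equation}
Choose unions of levels $A_j,A'_j$ such that
\[\eps_j:=\mu(A\vartriangle A_j)+\mu(A'\vartriangle A'_j)+\mu(X\setminus Y_j(Q))\longrightarrow0.\]
Counting products of levels gives
\[
\mu(Y_j^k\cap A_j\cap T_{ks_j}^{-1}A_j')=\mu(Y_j(Q))\,f_j^k\,\nu(A_j\times A_j'\mid C_j^k).
\]
So the sum in \eqref{eq:mean} is at most $2\eps_j+N_j\bigl(\mathbf 1_{A\times A'}-\nu(A\times A')\bigr)$, where
\[
N_j(F):=\sum_kf_j^k\,\Bigl|\int_{C_j^k}F\,d\nu\Bigr| .
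\]

The seminorms $N_j$ are bounded by the norm of $L^1(\nu)$. By ergodicity, the functions $F=H-H\circ(T_g\times T_g)$, with $H$ bounded and $g\in G$, span a dense subspace of the functions of mean zero. It is therefore enough to show that $N_j(F)\to0$ for such an $F$.

Choose $m_j\in\ZZ^n$ with $m_js_j\to g$. Then $\tau_j:=\sum_i|m_j(i)|/h_j(i)\to0$. The map $T_{m_js_j}\times T_{m_js_j}$ sends all the products of levels in $C_j^k$, except at most $\tau_j\#R_j$ of them, into $C_j^k$. Hence
\[
f_j^k\,\nu\bigl(C_j^k\vartriangle(T_{m_js_j}\times T_{m_js_j})C_j^k\bigr)\le2\tau_j\,\nu(C_j^k).
\]
By continuity of the action in $L^1(\nu)$, we get $N_j(F)\le2\tau_j\|H\|_\infty+o(1)$. This proves \eqref{eq:mean}.

Now enumerate the pairs of cylinder sets, let $e_j^{(l)}$ correspond to the $l$-th pair, and put $\bar e_j:=\sum_l2^{-l}e_j^{(l)}$. Then $\eta_j:=\sum_k\nu(C_j^k)\bar e_j(k)\to0$. By Markov's inequality, the sets $K_j:=\{k:\bar e_j(k)\le\sqrt{\eta_j}\}$ carry a mass tending to $1$. They have the required property, since $\mu(Y_j^{k_j}\vartriangle Y_j(B_v))\to0$ when $k_j/h_j\to v$.

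Finally, the $\pi_j$-mass of a neighbourhood of $v\in\supp\pi$ has a positive lower limit. So this neighbourhood eventually meets $K_j/h_j$.
\end{proof}

For a Borel set $\R\subset X\times X$, define
\[
\widehat\R:=\R\cup\bigl\{(x,x'):\ \exists\,y,y'\ \text{ with }(x,y),\,(y,y'),\,(x',y')\in\R\bigr\}.
\]
This set is analytic, hence universally measurable.

\begin{theo}\label{thm:approx}
Let $\nu$ be an ergodic self-joining of a rank-one action of $G$. There is a sequence $(g_j)$ in $G$ such that $\Delta^{g_j}$ converges to a self-joining $\lambda\ge2^{-n}\nu$ which satisfies
\[
\lambda(\widehat\R)\ge2^{1-n}\qquad\text{for every Borel set $\R$ with }\nu(\R)=1 .
\]
If $\nu$ is not off-diagonal, then $|g_j|\to\infty$.
\end{theo}

\begin{proof}
We pass to subsequences freely. Let $\pi_j\to\pi$. Take $v$ from the Two-Box Lemma and then $(k_j)$ from Lemma~\ref{lemma:approx}. Put $g_j:=k_js_j$ and $Y_j:=Y_j(B_v)$, and assume that $\Delta^{g_j}\to\lambda$. Then $\lambda\ge f(v)\nu\ge2^{-n}\nu$, and the last assertion follows from Lemma~\ref{lemma:basic}(b).

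Restrict $\nu$ to the disjoint sets $Y_j\times X$ and $(X\setminus Y_j)\times Y_j$, and push both restrictions forward by
\[
(x,y)\longmapsto(x,y,x',y'):=(x,y,T_{g_j}x,T_{g_j}y).
\]
Let $\Lambda_1$ and $\Lambda_2$ be the limits of the two resulting sequences of measures on $X^4$. By Lemmas~\ref{lemma:law} and~\ref{lemma:boxes}, the total mass of $\Lambda_1+\Lambda_2$ is at least $2^{1-n}$. Its $(x,x')$-marginal is at most $\lambda$.

The $(x,x')$-marginal of $\Lambda_1$ is $f(v)\nu$, which is carried by $\R$. The $(x,y)$- and $(x',y')$-marginals of $\Lambda_2$ are at most $\nu$, by invariance of $\nu$. Its $(y,y')$-marginal is at most $f(v)\nu$, by Lemma~\ref{lemma:approx}. So these three pairs belong to $\R$, $\Lambda_2$-almost everywhere. Thus $(x,x')\in\widehat\R$ almost everywhere for $\Lambda_1+\Lambda_2$, and $\lambda(\widehat\R)\ge2^{1-n}$.
\end{proof}

\section{Weak Closure Theorem in dimension $n$}

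\begin{theo}[Weak Closure Theorem in dimension $n$]\label{thm:WC}
Let $T$ be a rank-one action of $G$, and let $S$ be an automorphism commuting with $T$. Then some sequence $\Delta^{g_j}$ converges to a self-joining $\lambda\ge2^{1-n}\Delta_S$. In other words, for all $A,A'\in\A$,
\[
\lim_j\mu(A\cap T_{g_j}A')\ge2^{1-n}\mu(A\cap SA').
\]
\end{theo}

\begin{proof}
We may assume that $S$ is a Borel bijection. Apply Theorem~\ref{thm:approx} to $\nu=\Delta_S$ and to the graph $\R$ of $S$. The relations $y=Sx$, $y'=Sy$ and $y'=Sx'$ imply $x'=Sx$, so $\widehat\R=\R$. Lemma~\ref{lemma:basic}(a) concludes.
\end{proof}

\begin{corollary}\label{cor:rigid}
If in addition $S\notin\{T_g:g\in G\}$, then $\rho(T)\ge4^{1-n}$. When $G=\ZZ^n$, we also have $\rho(T)\ge3^{-n}$.
\end{corollary}

\begin{proof}
Write $\rho=\rho(T)$. As in \cite[Corollary~8.4]{JRR},
\begin{equation}\label{eq:square}
\Delta^{g_j}\to\lambda\ge c\Delta_S,\quad c>0\qquad\Longrightarrow\qquad\rho\ge c^2 .
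\end{equation}
Indeed $|g_j|\to\infty$ by Lemma~\ref{lemma:basic}(b). Let $P$ be the weak limit of the Koopman operators $U_{g_j}$. Then $P^*P=\lim_j\lim_lU_{g_l-g_j}$ corresponds to an element of $\W$. As $P-cU_S$ preserves positivity, so does $P^*P-c^2\Id$. This proves \eqref{eq:square}, and Theorem~\ref{thm:WC} gives the first assertion.

Let $G=\ZZ^n$. Say that $(k_j)$ \emph{imitates $S$ on} $(Z_j)$ if $\int_{Z_j}\dist(T_{k_j}x,Sx)\,d\mu\to0$. We use two facts, which also apply along subsequences.

\emph{(1) If $(k_j)$ imitates $S$ on $(Z_j)$, then $\limsup\mu(Z_j)\le\sqrt\rho$.} We may assume that $\mu(Z_j)\to c>0$ and $\Delta^{k_j}\to\lambda$. The images of $\mu|_{Z_j}$ under $x\mapsto(x,T_{k_j}x)$ and under $x\mapsto(x,Sx)$ have the same limit points. These have mass $c$ and are dominated by both $\lambda$ and $\Delta_S$. So $\lambda\ge c\Delta_S$ by Lemma~\ref{lemma:basic}(a), and \eqref{eq:square} applies.

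\emph{(2) If $(k_j)$ and $(k_j')$ both imitate $S$ on $(Z_j)$ and $k_j\ne k_j'$, then $\limsup\mu(Z_j)\le\rho$.} If $\mu(Z_j)\to c>0$, every limit point of $\Delta^{k_j'-k_j}$ gives mass at least $c$ to the diagonal, hence dominates $c\Delta$. If $k'_j-k_j$ is unbounded, then $c\le\rho$. Otherwise $T_k=\Id$ for some $k\neq0$, and $\rho=1$.

Take $\nu=\Delta_S$ in Lemma~\ref{lemma:approx}, and put $K_j':=\{k\in K_j:|k/h_j|\le2/3\}$. The function $\dist(x',Sx)$ is a uniform limit of linear combinations of indicators of measurable rectangles. So the lemma shows that if $k_j\in K'_j$ and $k_j/h_j\to v$, then $(k_j)$ imitates $S$ on $(Y_j(B_v))$. By (1), $f(v)\le\sqrt\rho$. Next,
\[
\nu(C_j^k)=f(k/h_j)\,\mu(Z_j^k),\qquad\text{where}\quad Z_j^k:=\bigsqcup_{r\in R_j}T_r\bigl(S^{-1}E_j\cap T_k^{-1}E_j\bigr).
\]
For $x\in Z_j^k$, the points $Sx$ and $T_kx$ lie in the same level. Since cylinder sets are approximated by unions of levels, every sequence $(k_j)$ imitates $S$ on $(Z_j^{k_j})$. Using (1) again,
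\[
\limsup_j\max_{k\in K_j'}\nu(C_j^k)\le\rho .
\]

Suppose that $\rho<3^{-n}$. If $v,v'\in[-2/3,2/3]^n$ lie in the same closed orthant, then $\vol(B_v\cap B_{v'})\ge3^{-n}$. By (2), for large $j$ each closed orthant contains at most one point of $K_j'$. A displacement law $\pi$ of $\nu$ therefore satisfies $\pi\{|w|<2/3\}\le2^n\rho$.

On the other hand, let $M:=[1/3,2/3]^n$. The probability $\PP(u\in M\mid w)$ vanishes when $|w|\ge2/3$, and it is always at most $2^{-n}$. So $3^{-n}=\PP(u\in M)\le\rho$, a contradiction.
\end{proof}

\section{Rigidity of factors in dimension $n$}

\begin{theo}\label{thm:factors}
Let $\F\neq\A$ be a factor of a rank-one action of $G$. There is a sequence $(g_j)$ with $|g_j|\to\infty$ such that, for all $A,A'\in\F$,
\[
\lim_j\mu(A\cap T_{g_j}A')\ge2^{1-n}\mu(A\cap A').
\]
\end{theo}

\begin{proof}
Let $\phi$ be a Borel factor map generating $\F$, and let $\R:=\{(x,y):\phi(x)=\phi(y)\}$. This is an equivalence relation, so $\widehat\R=\R$. The relatively independent self-joining over $\F$ is carried by $\R$ and differs from $\Delta$. One of its ergodic components is thus a self-joining $\nu\neq\Delta$ with $\nu(\R)=1$.

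If $\nu=\Delta^g$, then $g\ne0$ and $T_g$ acts trivially on $\F$, so we can take $g_j=jg$. Otherwise Theorem~\ref{thm:approx} gives $\Delta^{g_j}\to\lambda$ with $|g_j|\to\infty$ and $\lambda(\R)\ge2^{1-n}$. For $A,A'\in\F$, Lemma~\ref{lemma:basic}(a) yields
\[
\lambda(A'\times A)\ge\lambda\bigl(\R\cap((A\cap A')\times X)\bigr)=\lambda(\R)\,\mu(A\cap A').\qedhere
\]
\end{proof}

\section{The King--Thouvenot theorem in dimension $n$}

For $G=\ZZ^n$, the following lemma is contained in a theorem of Ryzhikov \cite[Theorem~3]{R12}, which extends~\cite{KT}. We include a proof valid for all our groups.

\begin{lemma}\label{lemma:countable}
Let $T$ be a rank-one action which is $\alpha$-partially mixing for some $\alpha>0$. Every ergodic self-joining $\nu\neq\mu\otimes\mu$ is carried by a Borel set whose horizontal and vertical sections are all countable.
\end{lemma}

\begin{proof}
Call an ergodic self-joining $\eta$ \emph{exotic} if it is neither off-diagonal nor equal to $\mu\otimes\mu$. It is then singular with respect to the ergodic measure $\mu\otimes\mu$. Let $v$ be in the support of a displacement law of an exotic $\eta$. By Lemmas~\ref{lemma:approx} and~\ref{lemma:basic}(b), some $\lambda\in\W$ dominates $f(v)\eta$. It also dominates $\alpha\,\mu\otimes\mu$, so $f(v)\le1-\alpha$.

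Fix $m$ with $(1-1/m)^n>1-\alpha$, and cut $Q$ into $m^n$ cubes $B$ of side $1/m$. By Lemma~\ref{lemma:law}, $\eta(Y_j(B)\times Y_j(B))\to0$ for each of these cubes and each exotic $\eta$. But among $m^n+1$ points of $Y_j(Q)$, two lie in the same $Y_j(B)$. Consequently, no self-joining of order $m^n+1$ has all its two-dimensional marginals exotic.

Let $(\nu_x)$ be the disintegration of $\nu$ over the first coordinate. The function $(x,y)\mapsto\nu_x(\{y\})$ is invariant, hence $\nu$-almost everywhere constant. Suppose that this constant is $0$. Draw $x$ according to $\mu$, and then $y_1,y_2,\dots$ independently according to $\nu_x$. The law of this sequence is invariant under the diagonal action. For almost every ergodic component $\Theta$ of it, each $(x,y_i)$ has law $\nu$ and the $y_i$ are almost surely distinct. Fix such a $\Theta$. For $i<l$, the law $\eta_{il}$ of $(y_i,y_l)$ under $\Theta$ is an ergodic self-joining different from $\Delta$.

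If $\eta_{il}=\Delta^g$ with $g\neq0$, then $\nu$ is invariant under $\Id\times T_g$. As $T_g$ is ergodic, this gives $\nu=\mu\otimes\mu$, which is excluded. So each $\eta_{il}$ is exotic or equal to $\mu\otimes\mu$. By Ramsey's theorem and the bound $m^n+1$ above, there is an infinite set $I$ such that $\eta_{il}=\mu\otimes\mu$ for all $i<l$ in $I$.

Choose real unit vectors $\phi,\psi\in L^2(\mu)$ with $\int\psi\,d\mu=0$ and $\int\phi(x)\psi(y)\,d\nu\ne0$. In $L^2(\Theta)$ the functions $\psi(y_i)$, $i\in I$, are orthonormal, and they all have the same non-zero inner product with $\phi(x)$. This contradicts Bessel's inequality.

Thus $\nu$ is carried by the Borel set $\{(x,y):\nu_x(\{y\})>0\}$, whose vertical sections are countable. Intersect it with the set obtained by exchanging the roles of the coordinates.
\end{proof}

\begin{theo}\label{thm:MSJ}
A rank-one action of $G$ which is $\alpha$-partially mixing for some $\alpha>1-2^{1-n}$ has minimal self-joinings of order two.
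\end{theo}

\begin{proof}
Suppose that $\nu$ is an exotic self-joining, and let $\R$ be given by Lemma~\ref{lemma:countable}. The vertical sections of $\widehat\R$ are countable, so $\mu\otimes\mu(\widehat\R)=0$. Hence $\lambda(\widehat\R)\le1-\alpha<2^{1-n}$ for all $\lambda\in\W$. This contradicts Theorem~\ref{thm:approx}.
\end{proof}

\section{An extremal rank-one action}\label{sec:example}

In this section $n\ge2$ and $\alpha:=1-2^{1-n}$.

\begin{theo}\label{thm:example}
There is an $\alpha$-partially mixing rank-one action of $G$ which commutes with an automorphism $S\notin\{T_g:g\in G\}$ satisfying $S^2=\Id$.
\end{theo}

The action will be a limit of translations on unions of tori of slightly different sizes, with $S$ acting on each torus by the half-period. All the tori of a given stage carry the same cubic pattern, which provides the tower. The only repetitions in this pattern run along diagonals joining two opposite corner cubes. Because the sizes differ, a given translation can exploit only one such pair of corner cubes on most of the tori.

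\subsection*{Tori, cells and labels}
We shall choose positive integers $m_j$ inductively. Set
\[m_0=q_0=1,\qquad H_j:=2m_jq_j,\qquad q_{j+1}:=2^jH_j,\]
so that $q_j\ge2^j$. Let
\[
\Omega_j:=\bigsqcup_{t=1}^{2^j}\ G\big/\,2(m_j+t)q_j\ZZ^n ,
\]
and let $\mu_j$ be the average of the Haar probabilities of these $2^j$ tori. The group $G$ acts on $\Omega_j$ by translation. We denote by $S$ the involution which translates the $t$-th torus by $(m_j+t)q_j(1,\dots,1)$.

Replacing $G$ by $\Gamma_j:=\ZZ^a\times(2^{-j}\ZZ)^b$ defines a finite subset $\Omega'_j\subset\Omega_j$, with a probability $\mu_j'$. Both are $S$-invariant. Let $\C_j$ be the finite algebra on $\Omega_j$ with atoms $z+(G\cap[0,2^{-j})^n)$, $z\in\Omega_j'$. (If $G=\ZZ^n$, then $\Omega'_j=\Omega_j$, $\mu'_j=\mu_j$, and $\C_j$ contains all subsets.) The following two facts are immediate.
\begin{enumerate}
\item[(F1)] Every translate of $\mu_j'$ by an element of $G$ agrees with $\mu_j$ on $\C_j$.
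\item[(F2)] Let $z$ have law $\mu_j'$, and let $r$ be independent of $z$ and uniform on a finite union of unit cubes $G\cap(k+[0,1)^n)$, $k\in\ZZ^n$. Then $z+r$ has law $\mu_j$.
\end{enumerate}

A point $z$ of the $t$-th torus has a unique representative
\[
\bar z=q_jc+r,\qquad c\in\{0,\dots,2(m_j+t)-1\}^n,\quad r=r(z)\in G\cap[0,q_j)^n .
\]
We call $c$ the \emph{cell} of $z$. A cell is \emph{inner} if all its coordinates are less than $2m_j$. Under $\mu_j$, the remainder $r$ is uniform and independent of $(t,c)$.

For $j\ge1$, each cell $c$ will receive a \emph{label} $\omega_j(c)\in\Omega'_{j-1}$, which does not depend on $t$. We then define
\[
p_j:\Omega_j\to\Omega_{j-1},\qquad p_j(z):=\omega_j(c)+r .
\]
This map sends each atom of $\C_j$, by a translation, into an atom of $\C_{j-1}$. Moreover,
\begin{equation}\label{eq:equiv}
p_j(z+g)=p_j(z)+g\qquad\text{whenever } r(z)+g\in[0,q_j)^n .
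\end{equation}
Let $\theta_j(g)$ be the $\mu_j$-probability that $r(z)+g\in[0,q_j)^n$. It vanishes if $|g|\ge q_j$. Let $\lambda_j^g$ be the law of $(z,z+g)$ under $\mu_j$.

\begin{lemma}\label{lemma:labels}
Suppose that $m_0,\dots,m_{j-1}$ are given. One can choose $m_j$ and $\omega_j$ so that the following hold.
\begin{enumerate}
\item[(i)] Outside a set of $\mu_j$-measure at most $2^{-j}$, the cell of $z$ is inner and $p_j(Sz)=Sp_j(z)$.
\item[(ii)] $|\mu_j(p_j^{-1}A)-\mu_{j-1}(A)|\le2^{-j}$ for every Borel set $A\subset\Omega_{j-1}$.
\item[(iii)] For all $|g|\le q_{j+1}$ and $A\in\C_{j-1}\otimes\C_{j-1}$,
\[
\lambda_j^g\bigl((p_j\times p_j)^{-1}A\bigr)\ge\theta_j(g)\lambda_{j-1}^g(A)+(1-\theta_j(g))\,\alpha\,\mu_{j-1}^{\otimes2}(A)-(n+2)2^{-j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m,q,\omega$ for $m_j,q_j,\omega_j$, and let $N:=2^j$. The terms $o(1)$ refer to $m\to\infty$, with $j$ and the earlier stages fixed. They are uniform in $g$, $A$, $t$ and $r$.

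\emph{Choice of the labels.} The \emph{sign} of an inner cell $c$ is the vector $e(c)\in\{\pm1\}^n$ whose $i$-th coordinate is $+1$ if and only if $c_i<m$. Each sign is shared by $m^n$ cells. Declare two inner cells equivalent, $c\sim c'$, if
\[
e(c')=\pm e(c)\quad\text{and}\quad c'-c\in\ZZ\,e(c).
\]
Each class has at most $2m$ elements. Attach to the classes $\gamma$ independent variables $\zeta_\gamma$ of law $\mu'_{j-1}$. For $c\in\gamma$, put
\[
\omega(c):=\begin{cases}\zeta_\gamma&\text{if }c_1<m,\\ S\zeta_\gamma&\text{otherwise.}\end{cases}
\]
The cells which are not inner receive an arbitrary fixed label. Each inner label has law $\mu'_{j-1}$, and the labels of two inequivalent inner cells are independent.

For $1\le t\le N$ and $d\in(\ZZ/2(m+t)\ZZ)^n$, let $P(t,d)$ be the set of pairs $(c,c')$ of \emph{inequivalent} inner cells with $c'\equiv c+d \pmod{2(m+t)}$. For $D\subset\Omega'_{j-1}\times\Omega'_{j-1}$, the random variable
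\[
F:=(2m)^{-n}\,\#\{(c,c')\in P(t,d):(\omega(c),\omega(c'))\in D\}
\]
has mean $(2m)^{-n}\,\#P(t,d)\,(\mu'_{j-1})^{\otimes2}(D)$. Changing $\zeta_\gamma$ changes $F$ by at most $b_\gamma:=2(2m)^{-n}\#\gamma$, and
\[\sum_\gamma b_\gamma^2\le4(2m)^{1-n}\le2/m\]
because $n\ge2$. The bounded differences inequality~\cite{McD} states that
\[\PP(|F-\mathbb EF|\ge\delta)\le2\exp\Bigl(-2\delta^2\big/\sum_\gamma b_\gamma^2\Bigr).\]
For $\delta=m^{-1/4}$ this is at most $2\exp(-\sqrt m)$. The same bound holds for the proportion of inner cells whose label lies in a given subset of $\Omega'_{j-1}$. There are only $O(m^n)$ variables of these two kinds. So for large $m$ we can fix labels for which each of them is within $m^{-1/4}$ of its mean.

\emph{Proof of (i).} In the $t$-th torus, all cells but a proportion $o(1)$ have all their coordinates in $[0,m-t)\cup[m+t,2m)$. The map $S$ keeps $r$ unchanged and sends such a cell $c$ to the inner cell $c'=c+(m+t)e(c)$, whose sign is $-e(c)$. Hence $c'\sim c$ and $\omega(c')=S\omega(c)$.

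\emph{Proof of (ii).} Under $\mu_j$, the law of $\omega(c)$ is within $o(1)$ of $\mu'_{j-1}$ in total variation. Now apply (F2).

\emph{Proof of (iii).} Write $r+g=qd+r'$, with $d\in\ZZ^n$ and $r'\in[0,q)^n$. Then
\[
\bigl(p_j(z),p_j(z+g)\bigr)=\bigl(\omega(c)+r,\ \omega(c+d)+r'\bigr),
\]
where $c+d$ is reduced modulo $2(m+t)$.

The remainders $r$ for which $d=0$ form a box of probability $\theta_j(g)$. This box contains a union of unit cubes of probability at least $\theta_j(g)-n/q$. By (F2) and \eqref{eq:equiv}, these remainders contribute at least
\[\theta_j(g)\lambda_{j-1}^g(A)-n2^{-j}-o(1)\]
to the left-hand side of (iii).

Now fix $r$ such that $d\neq0$. Since $|g|\le2Nmq$, we have $|d|\le2Nm$. Call $t$ \emph{resonant} if $m+t$ divides every coordinate of $d$. For $t\ne t'$, the least common multiple of $m+t$ and $m+t'$ exceeds $m^2/N$, which is larger than $2Nm$ for large $m$. So at most one $t$ is resonant, and its torus has mass $2^{-j}$.

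Let $t$ be non-resonant. All congruences below are modulo $2(m+t)$. If $c\sim c'$ and $c'\equiv c+d$, then $d\equiv l\,e(c)$ for some integer $l$. Suppose that $d\equiv le\equiv l'e'$ for two signs with $e'\neq\pm e$. A coordinate where $e$ and $e'$ agree gives $l\equiv l'$, and a coordinate where they differ gives $l\equiv-l'$. Then $m+t$ divides $l$, and $t$ is resonant, which is excluded.

Therefore the inner cells $c$ equivalent to the reduction of $c+d$ all have the same sign up to a factor $\pm1$. There are at most $2m^n$ of them. As only $o(m^n)$ cells are not inner,
\[
\#P(t,d)\ge(2m)^n-2m^n-o(m^n)=(\alpha-o(1))(2m)^n .
\]
Take $D:=\{(y,y')\in\Omega'_{j-1}\times\Omega'_{j-1}:(y+r,y'+r')\in A\}$. By (F1), $(\mu'_{j-1})^{\otimes2}(D)=\mu_{j-1}^{\otimes2}(A)$. By the choice of the labels, the probability that $(p_j(z),p_j(z+g))\in A$, given $r$ and $t$, is at least $\alpha\mu_{j-1}^{\otimes2}(A)-o(1)$. So the remainders with $d\ne0$ contribute at least
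\[(1-\theta_j(g))\,\alpha\,\mu_{j-1}^{\otimes2}(A)-2^{-j}-o(1).\]
Adding the two contributions proves (iii) for large $m$.
\end{proof}

\subsection*{The limit action}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Apply Lemma~\ref{lemma:labels} for $j=1,2,\dots$ Implied constants below depend only on $n$.

\emph{The space.} Let $X$ be the standard Borel space of sequences $x=(x_j)\in\prod_j\Omega_j$ such that $p_j(x_j)=x_{j-1}$ for all $j\ge1$. By (ii), the images of $\mu_l$ in $\Omega_j$ converge in total variation as $l\to\infty$. The limits are consistent, so they define a probability $\mu$ on $X$ with
\begin{equation}\label{eq:marginal}
|\mu\{x_j\in A\}-\mu_j(A)|\le2^{-j}\qquad\text{for all Borel }A\subset\Omega_j .
\end{equation}
In particular $\mu$ has no atoms. Viewed on $X$, the algebras $\C_j$ increase. They separate points, since the atom containing $x_j$ determines $x_0,\dots,x_j$ to within $2^{-j}$. Hence they generate the Borel $\sigma$-algebra.

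\emph{The action.} Let $X_0$ be the set of $x$ for which the distance from $r(x_l)$ to $\RR^n\setminus[0,q_l)^n$ tends to infinity. By \eqref{eq:equiv}, for $x\in X_0$ and $g\in G$ there is a unique point $T_gx\in X_0$ such that $(T_gx)_l=x_l+g$ for all large $l$. This defines a Borel action on $X_0$. Let
\[
D_j:=\bigl\{x:\ r(x_l)\in[H_{l-1},\,q_l-H_{l-1})^n\text{ for all }l>j\bigr\}\subset X_0 .
\]
Since $H_{l-1}/q_l=2^{1-l}$, \eqref{eq:marginal} gives $\mu(D_j)=1-O(2^{-j})$. So $\mu(X_0)=1$. By \eqref{eq:equiv},
\begin{equation}\label{eq:Dj}
(T_gx)_j=x_j+g\qquad(x\in D_j,\ |g|\le H_j).
\end{equation}
For fixed $g$ and large $j$, the laws of $x_j$ and of $(T_gx)_j$ are thus both within $O(2^{-j})$ of $\mu_j$. Letting $j\to\infty$, we see that $T_g$ preserves $\mu$.

\emph{The involution.} By (i), \eqref{eq:marginal} and the Borel--Cantelli lemma, for almost every $x$ there is a unique point $Sx$ with $(Sx)_l=Sx_l$ for all large $l$. The map $S$ preserves $\mu$, by the same argument as for $T_g$. Looking at coordinates of large index shows that $S^2=\Id$ and $ST_g=T_gS$ almost everywhere. Also $S\neq T_g$, because $Sx_l\neq x_l+g$ as soon as $q_l>|g|$.

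\emph{Rank one.} Let $I_j:=\Gamma_j\cap[0,H_j)^n$ and
\[
E_j:=\bigl\{x\in X_0:\ \overline{(T_gx)_j}\in g+[0,2^{-j})^n\ \text{ for all }g\in I_j\bigr\}.
\]
The sets $T_gE_j$, $g\in I_j$, are disjoint. Suppose that $x\in D_j$ and that the cell of $x_j$ is inner. Then $\bar x_j\in g+[0,2^{-j})^n$ for some $g\in I_j$, and $T_{-g}x\in E_j$ by \eqref{eq:Dj}. So the measure of the tower $\bigsqcup_{g\in I_j}T_gE_j$ tends to $1$.

Since the labels do not depend on $t$, the coordinate $x_{j-1}$ stays in one atom of $\C_{j-1}$ when $x$ ranges over a level. Hence every measurable set is approximated by unions of levels. Definition~\ref{def:rank} holds with $s_j(i)=2^{-j}$ for $i>a$ and $h_j(i)=H_j/s_j(i)$.

\emph{Partial mixing.} Let $q_j\le|g|<q_{j+1}$ with $j\ge1$, and let $A\in\C_{j-1}\otimes\C_{j-1}$. We also write $A$ for its preimages in $\Omega_j^2$, $\Omega_{j+1}^2$ and $X^2$. Put $\theta:=\theta_{j+1}(g)$, and note that $\theta_j(g)=0$ and $|g|\le H_{j+1}$. Then
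\begin{align*}
\Delta^g(A)&\ge\lambda_{j+1}^g(A)-O(2^{-j})\\
&\ge\theta\,\lambda_j^g(A)+(1-\theta)\,\alpha\,\mu_j^{\otimes2}(A)-O(2^{-j})\\
&\ge\theta\,\alpha\,\mu_{j-1}^{\otimes2}(A)+(1-\theta)\,\alpha\,\mu_j^{\otimes2}(A)-O(2^{-j})\\
&\ge\alpha\,\mu^{\otimes2}(A)-O(2^{-j}).
\end{align*}
The first line uses \eqref{eq:marginal} and \eqref{eq:Dj} at stage $j+1$. The second and third use (iii) at stages $j+1$ and $j$, and the last uses \eqref{eq:marginal}. Since $j\to\infty$ as $|g|\to\infty$, and since the algebras $\C_j$ increase and generate, every $\lambda\in\W$ dominates $\alpha\,\mu\otimes\mu$.
\end{proof}

\begin{corollary}[Sharpness]\label{cor:sharp}
For every group $G=\ZZ^a\times\RR^b$ with $n\ge2$, the constant $2^{1-n}$ cannot be increased in Theorem~\ref{thm:WC} or in Theorem~\ref{thm:factors}, and Theorem~\ref{thm:MSJ} fails for $\alpha=1-2^{1-n}$.
\end{corollary}

\begin{proof}
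Take $T$ and $S$ from Theorem~\ref{thm:example}. The ergodic self-joining $\Delta_S$ is not off-diagonal and is singular with respect to $\mu\otimes\mu$. So $T$ does not have minimal self-joinings.

If $\Delta^{g_j}\to\lambda\ge c\Delta_S$ with $c>0$, then $\lambda\in\W$ by Lemma~\ref{lemma:basic}(b). Hence $c\le1-\alpha=2^{1-n}$.

Finally, the $S$-invariant sets form a factor $\F\neq\A$, which contains sets $A$ of arbitrarily small positive measure. Partial mixing, applied to $A$ and its complement, gives
\[
\limsup_{|g|\to\infty}\frac{\mu(A\cap T_gA)}{\mu(A)}\le1-\alpha\,\mu(X\setminus A)=2^{1-n}+\alpha\,\mu(A).
\]
So no constant larger than $2^{1-n}$ is valid for $\F$. The same inequality shows that $\rho(T)\le2^{1-n}$.
\end{proof}

\end{document}
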